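\documentclass[page-classic]{epl2}
\usepackage{amsmath,amssymb}

\title{Creating artificial magnetic fields for cold atoms at the highest possible tunneling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Artificial magnetic fields at the highest tunneling rate}
\institute{}

\abstract{A periodically driven potential can give neutral atoms in a square lattice a uniform flux $\alpha$ per plaquette, but it also reduces their hopping by a factor $\eta$. We determine the largest $\eta$ allowed by any fast drive of this kind. For every $\alpha$ it equals the magnitude of the ground-state energy per bond of the classical frustrated XY model. We prove that it is $1/\sqrt2$, $2/3$ and $(5+\sqrt5)/10$ for $\alpha=1/2$, $1/3$ and $1/5$, and reach these values with a pulsed tilt and a moving superlattice. The optimum is never below $2/\pi$, and in weak fields it behaves as $1-(\pi/4)\alpha\ln(1/\alpha)$. The standard running-wave setup, in contrast, is limited to $0.582$. Finite-frequency corrections to the single-atom dynamics can be removed to any order with an arbitrarily small loss of hopping.}

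\begin{document}

\maketitle

\section{Introduction}

Cold atoms in optical lattices can simulate quantum Hall systems once their hopping matrix elements carry the phases of a magnetic field. In such a simulator the band gaps and the cyclotron frequency are proportional to the effective hopping $\widetilde J$. The bare hopping $J$ cannot be raised at will, because a shallow lattice is no longer described by the tight-binding model. The efficiency $\eta=\widetilde J/J$ is therefore a basic figure of merit for any method of creating the field.

The proposal of Ref.~\cite{Jaks03} used Raman transitions between internal states. Kolovsky \cite{Kolo11} suggested using photon-assisted tunneling in a tilted lattice instead, with a driving phase that varies across the lattice. Creffield and Sols \cite{Cref13} pointed out that this particular drive makes the transverse hopping depend on position. The defect is absent if the drive is a sinusoidal running wave \cite{Berm11,Gold15}. That setup was realized in Refs.~\cite{Aide13,Miya13} and underlies recent experiments on fractional Hall states \cite{Leon23,Kwan26}. Its hopping along the tilt is multiplied by a Bessel function, so that $\eta\le\max{\cal J}_1\approx0.582$ however weak the field. Setups which switch on the two hopping directions in turn \cite{Sore05,Cref16} have $\eta\le1/2$.

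A more recent approach treats the choice of on-site phase pulses as a linear program, whose cost is the run time $1/\eta$. Kum {\it et al.} \cite{Kum26} found a six-pulse sequence for the flux $\alpha=1/3$ which is optimal when the phases are multiples of $2\pi/3$. As we shall see, this restriction implies $\eta\le1/2$. Friese {\it et al.} \cite{Frie26} allowed arbitrary phases, showed that the problem for a general target Hamiltonian is NP-hard, and gave approximation algorithms. In their benchmarks with a uniform flux the run time saturates with the lattice size.

In the present work we find the optimum over all on-site drives, for any flux and an arbitrarily large lattice. We show that the optimal efficiency $\eta_*(\alpha)$ is given by the ground-state energy of the frustrated XY model, and that
\begin{gather}
\label{r1}
\eta_*(\alpha)\ge 2/\pi\approx0.637 \quad\mbox{for every }\alpha\;,\\
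\label{r2}
\eta_*(1/2)=\frac1{\sqrt2}\;,\qquad \eta_*(1/3)=\frac23\;,\qquad \eta_*(1/5)=\frac{5+\sqrt5}{10}\;,\\
\label{r3}
0.683<\eta_*(1/4)<0.692\;,\\
\label{r4}
\eta_*(\alpha)=1-\frac\pi4\,\alpha\ln\frac1\alpha+O\Big(\alpha\ln\ln\frac1\alpha\Big)\;,\qquad\alpha\to0\;.
\end{gather}

We use two known ingredients. The first is that fast control produces convex mixtures of transformed Hamiltonians \cite{Haeb68,Benn02,Kum26,Frie26}. The second is the set of vortex patterns familiar from Josephson-junction arrays \cite{Vill77,Teit83,Hals85,Stra93}. Their optimality is classical for $\alpha=1/2$. For $\alpha=1/3$ and $1/5$ we know only of variational and numerical evidence, and we supply a proof.

\section{Photon-assisted tunneling and the frustrated XY model}

We set $\hbar$ and the lattice period to unity. Sites are labeled by $j=(l,m)$, and $b$ denotes the bond from a site $i$ to its right or upper neighbor $j$. The driven system is
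\begin{equation}
\label{H}
H(t)=-\frac12\sum_b J_b(t)\big(|j\rangle\langle i|+h.c.\big)+\sum_j V_j(t)|j\rangle\langle j|\;.
\end{equation}
The potential $V_j(t)$ is arbitrary and may contain static tilts and $\delta$-kicks. The lattice depth may also be modulated: $J_b(t)$ equals $J_x(t)$ or $J_y(t)$ according to the direction of the bond, with $0\le J_{x,y}(t)\le J$. Our constructions use $J_x=J_y=J$. The target Hamiltonian is $\eta H_\alpha$, where
\begin{equation}
\label{Ha}
H_\alpha=-\frac J2\sum_b\big(e^{iA_b}|j\rangle\langle i|+h.c.\big)\;,
\end{equation}
with $A_b=0$ on horizontal bonds and $A_b=2\pi\alpha l$ on vertical bonds.

The substitution $\psi_j\to e^{-i\varphi_j}\psi_j$ with $\dot\varphi_j=V_j$ removes the potential and gives
\begin{equation}
\label{Hp}
H'(t)=-\frac12\sum_bJ_b\big(e^{iA_b}e^{i\theta_b}|j\rangle\langle i|+h.c.\big)\;,\qquad
\theta_b=\varphi_j-\varphi_i-A_b\;.
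\end{equation}
The constants $\varphi_j(0)$ are free, so all gauges of the target are covered. The drive is resonant if the factors $e^{i\varphi_j}$, like $J_{x,y}$, have period $T=2\pi/\omega$. For $JT\ll1$ the effective Hamiltonian is then the time average of $H'$. Thus a drive has efficiency $\eta$ if
\begin{equation}
\label{g}
g_b\equiv\frac1T\int_0^T\frac{J_b(t)}J\,e^{i\theta_b(t)}\,dt=\eta\qquad\mbox{for all }b\;.
\end{equation}
On-site interactions commute with the potential and enter the effective Hamiltonian unchanged, so the same definition applies to Hubbard models.

Let $\theta_b$ change sign when the bond is traversed backwards. At every instant the counterclockwise sum around each plaquette obeys
\begin{equation}
\label{circ}
\sum_{\square}\theta_b=-2\pi\alpha\pmod{2\pi}\;.
\end{equation}
We call any solution of (\ref{circ}) a pattern. Every pattern comes from some site phases $\varphi_j$, because $\theta_b+A_b$ has zero circulation. Hence one kick takes any pattern into any other. Translations and $90^\circ$ rotations of a pattern are again patterns. The map $\theta\to-\theta$ shows that it suffices to consider $0<\alpha\le1/2$.

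Let $E_L$ be the maximum of $\sum_b\cos\theta_b$ over all patterns on a square of $L\times L$ sites. Then $-E_L$ is the ground-state energy of the frustrated XY model on this square. Define
\begin{equation}
\label{def}
\eta_*(\alpha)=\inf_{L\ge2}\frac{E_L}{2L(L-1)}\;.
\end{equation}
{\it On the infinite lattice no drive has $\eta>\eta_*$, and drives with finitely many kicks per period come arbitrarily close to $\eta_*$. On an $L\times L$ sample the value $\eta_*$ is attained, and no drive exceeds $\eta_*L/(L-1)$.}

To obtain the upper bound, let $C_x(t)$ and $C_y(t)$ be the sums of $\cos\theta_b(t)$ over the horizontal and vertical bonds of an $L\times L$ square. Each is at most $L(L-1)$. We also have $E_L\ge L(L-1)$: set all horizontal angles to zero and, if $C_y<0$, add $\pi$ to the phases of every second row. Therefore
\begin{equation}
\label{ub}
\sum_b{\rm Re}\,g_b\le\frac1T\int_0^T\max(0,C_x,C_y,C_x+C_y)\,dt\le E_L\;,
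\end{equation}
and (\ref{g}) gives $\eta\le E_L/[2L(L-1)]$.

For the converse, tile the lattice with $L\times L$ squares and choose the phases so that every tile carries the same maximizing pattern. Form a second pattern by adding $\pi$ to the phases of alternate tiles, as on a checkerboard. In the average of the two, $e^{i\theta_b}$ is unchanged inside the tiles and vanishes between them. Now spend equal times in the $L^2$ translates and four rotations of these two patterns. Each bond then samples all $4L^2$ oriented bonds of a period cell once. Opposite orientations give complex conjugate terms, so $g_b=E_L/(2L^2)$ for all $b$. Together with the upper bound this yields
\begin{equation}
\label{sand}
\frac{E_L}{2L^2}\le\eta_*\le\frac{E_L}{2L(L-1)}\;.
\end{equation}
Both sides thus converge to $\eta_*$, and the bound for an $L\times L$ sample follows. Finally, on a finite sample the finite mixtures of vectors $(e^{i\theta_b})$ form the convex hull of a compact set in a finite-dimensional space. This hull is closed, so it contains the limit $g_b=\eta_*$.

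\section{Running waves and moving vortex lattices}

Much simpler drives are available than the one just described. Consider first the phases
\begin{equation}
\label{wave}
\varphi_{l,m}=\omega tm-\pi\alpha m(m-1)+W_{l+m}(t)\;,\qquad W_{d+1}-W_d=f(\omega t-2\pi\alpha d)\;,
\end{equation}
where $W_0=0$ and $f$ is $2\pi$-periodic. They describe a resonant tilt together with a force that runs along the diagonal. With $\xi=\omega t-2\pi\alpha(l+m)$, the horizontal and vertical bonds leaving the site $(l,m)$ have
\begin{equation}
\theta^x=f(\xi)\;,\qquad\theta^y=\xi+f(\xi)\;.
\end{equation}
The choice $f=-K\sin\xi$ gives the usual factors ${\cal J}_0(K)$ and ${\cal J}_1(K)$. We take instead the sawtooth $f=-\xi/2$ for $-\pi<\xi\le\pi$, which sweeps through staircase patterns of the type introduced by Halsey \cite{Hals85}. Then
\begin{equation}
g_b=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mp i\xi/2}\,d\xi=\frac2\pi
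\end{equation}
on all bonds and for any real $\alpha$, which proves (\ref{r1}). The potential consists of the static tilt $\omega(m-l)/2$ and of a phase $\pi$ imprinted on the half-plane $l+m>d$ whenever $\omega t=\pi+2\pi\alpha d$ modulo $2\pi$.

Next let $\alpha=1/q$ with $q=2,3,5$, and put $\nu=1,1,2$, respectively. Label each plaquette by its lower left corner, and mark those for which $z=l+\nu m-k$ vanishes modulo $q$. No two marked plaquettes share a bond, and every unmarked one has exactly $4/(q-1)$ marked neighbors. Assign the angle
\begin{equation}
\theta_0=\pi(1-\alpha)/2
\end{equation}
counterclockwise to the bonds of the marked plaquettes, and zero to all other bonds. The circulation is $2\pi-2\pi\alpha$ on a marked plaquette and $-4\theta_0/(q-1)=-2\pi\alpha$ on an unmarked one. This is therefore a pattern, with a vortex on each marked plaquette.

We move the vortices by increasing $k$ in $q$ equal time steps. During one period each bond has the angle $\theta_0$ once, $-\theta_0$ once, and zero otherwise. Hence
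\begin{equation}
\label{val}
\eta=1-2\alpha\Big(1-\sin\frac{\pi\alpha}2\Big)\;,
\end{equation}
which gives the three values in (\ref{r2}).

The required potential is
\begin{equation}
\label{kick}
V_{l,m}(t)=\sum_k\delta\Big(t-\frac{kT}q\Big)\Big[\frac{2\pi m}q+P(l+\nu m-k)\Big]\;,\qquad
P(z)=\theta_0(\delta_{z,\nu+1}-\delta_{z,1})\;,
\end{equation}
with Kronecker symbols taken modulo $q$. Indeed, pattern $k$ has $\theta^x=\theta_0(\delta_{z,0}-\delta_{z,\nu})$ and $\theta^y=\theta_0(\delta_{z,1}-\delta_{z,0})$. The $k$th kick adds $P(z+1)-P(z)$ to $\theta^x$ and $2\pi/q+P(z+\nu)-P(z)$ to $\theta^y$. Modulo $2\pi$ this replaces $z$ by $z-1$ in both. The drive (\ref{kick}) is a pulsed tilt plus a one-dimensional superlattice that advances by one site per pulse. The superlattice has one spatial harmonic for $q=2,3$ and two for $q=5$, so single-site addressing is not needed.

For $\alpha=1/4$ put $\sigma=(-1)^{l+\lfloor m/2\rfloor}$ and
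\begin{equation}
\theta^x=(-1)^m\Big[\frac\pi4+\sigma\Big(\frac\pi2-\beta\Big)\Big]\;,\qquad
\theta^y=\begin{cases}-\sigma\beta\;,&m\mbox{ even}\;,\\0\;,&m\mbox{ odd}\;.\end{cases}
\end{equation}
The circulation is $\pi/2+\sigma\pi$ in even rows and $-\pi/2$ in odd rows, as (\ref{circ}) requires. Cycling through the translates and rotations of this periodic pattern makes $\eta$ equal to the mean of $\cos\theta_b$, which is $(1+\cos\beta+\sqrt2\sin\beta)/4$. For $\tan\beta=\sqrt2$ we get $\eta=(1+\sqrt3)/4$, the lower bound in (\ref{r3}).

\section{Optimality in strong fields}

We now show that
\begin{equation}
\label{main}
\eta_*(\alpha)\le1-2\alpha\Big(1-\sin\frac{\pi\alpha}2\Big)\qquad\mbox{for all }\ \frac15\le\alpha\le\frac12\;.
\end{equation}
This completes the proofs of (\ref{r2}) and (\ref{r3}). No periodicity of the competing patterns is assumed.

Call $c(\theta)=1-\cos\theta$ the cost of a bond, and put
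\begin{equation}
\Phi=2\pi\alpha\;,\qquad\Theta=2\pi-\Phi\;,\qquad\Delta=4c(\Theta/4)=4-4\sin(\pi\alpha/2)\;.
\end{equation}
In the range considered, $180^\circ\le\Theta\le288^\circ$ and $\Delta>1$. Choose all angles in $[-\pi,\pi]$. The four counterclockwise angles of a plaquette then sum to $2\pi n-\Phi$ with an integer vorticity $n$. Neighboring plaquettes see their common bond with opposite signs, so on an $L\times L$ square $\sum n=\alpha L^2+O(L)$.

We charge the cost of each bond to the plaquette that sees a positive angle, with a correction for large angles. If a plaquette has $N_+$ angles above $150^\circ$ and $N_-$ angles below $-150^\circ$, its share is
\begin{equation}
S=\sum_{\theta>0}c(\theta)+\tau(N_+-N_-)\;,\qquad
\tau=\begin{cases}0.2\;,&72^\circ\le\Phi\le85^\circ\;,\\0.11\;,&85^\circ<\Phi\le100^\circ\;,\\0\;,&100^\circ<\Phi\le180^\circ\;.\end{cases}
\end{equation}
The corrections cancel between neighbors, so the shares add up to the total cost within $O(L)$. We shall prove that every plaquette obeys
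\begin{equation}
\label{share}
S\ge n\Delta\;.
\end{equation}
Summing (\ref{share}) and using (\ref{sand}) gives $1-\eta_*\ge\alpha\Delta/2$, which is (\ref{main}).

We need the following fact: {\it for angles in $[0,M]$, $M\le\pi$, with a given sum, the total cost has a minimizer in which all angles below $M$ are equal.} To see this, take two angles $x,y<M$ and use $\cos x+\cos y=2\cos\frac{x+y}2\cos\frac{x-y}2$. If $x+y>\pi$, moving them apart strictly lowers the cost, so this does not occur at a minimum. If $x+y\le\pi$, replacing both by their mean does not raise the cost. The minimizer with the smallest sum of squares therefore has the stated form. Since $c$ increases on $[0,\pi]$, the minimal cost also increases with the given sum.

There are four cases.

(i) $n<0$. Here $S\ge-4\tau>-1>n\Delta$.

(ii) $n=0$ and $N_-\le1$. The claim is trivial unless $N_-=1$ and $\tau>0$. In that case the positive parts of the other three angles sum to at least $150^\circ-\Phi$, and they cost at least $3c[(150^\circ-\Phi)/3]$. This exceeds $0.21$ for $\Phi\le85^\circ$ and $0.12$ for $\Phi\le100^\circ$. It is thus larger than $\tau$, and $S\ge0$.

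(iii) $n=1$ and $N_-=0$. The positive parts of the four angles sum to at least $\Theta$. They lie in $[0,M]$, where we take $M=150^\circ$ if $N_+=0$ and $M=180^\circ$ otherwise. Since $2M>\Theta$, a minimizer with sum $\Theta$ has at most one angle equal to $M$. The cost is therefore at least $\Delta-\max(0,G_M)$, where
\begin{equation}
G_M(\Phi)=4c(\Theta/4)-c(M)-3c[(\Theta-M)/3]\;.
\end{equation}
We have $dG_M/d\Theta=\sin(\Theta/4)-\sin[(\Theta-M)/3]>0$, so $G_M$ decreases with $\Phi$. To three decimals,
\begin{equation}
\begin{aligned}
G_{150^\circ}(72^\circ)&=-0.018\;,&\quad G_{180^\circ}(72^\circ)&=0.191\;,\\
G_{180^\circ}(85^\circ)&=0.104\;,& G_{180^\circ}(100^\circ)&=-0.010\;.
\end{aligned}
\end{equation}
Hence $G_{150^\circ}<0$ and $G_{180^\circ}<\tau$ throughout the range. For either value of $M$ we get $S\ge\Delta$.

(iv) $n\ge0$ and $n+N_-\ge2$. The positive angles sum to at least $2\pi n-\Phi+5\pi N_-/6$. On $[0,\pi]$ we have $c(\theta)\ge2\theta/\pi-0.22$, because $c(\theta)-2\theta/\pi$ has its minimum $-0.211$ at $\theta=\arcsin(2/\pi)$. With $\tau\le0.2$ this gives
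\begin{equation}
S-n\Delta\ge4n\sin(\pi\alpha/2)+1.46N_--2(2\alpha+0.44)\;.
\end{equation}
Both $4\sin(\pi\alpha/2)\ge4\sqrt2\,\alpha$ and $1.46$ exceed $2\alpha+0.44$ in our range. The right-hand side is thus positive, and (\ref{share}) is proved.

The same counting gives the limit quoted in the Introduction. If $\alpha=1/3$ and all angles are $0$ or $\pm2\pi/3$, a plaquette with $n\ge1$ has at least $3n-1\ge2n$ positive angles, each of cost $3/2$. Then $S\ge3n$ for all plaquettes, and $\eta\le1/2$. The drive (\ref{kick}) reaches $2/3$ with three pulses.

\section{Weak fields}

Equation (\ref{r4}) is a lattice counterpart of the logarithmic law for the mixed state of a superconductor \cite{Sand00}. We derive it directly. Put $D=1-\eta_*$ and $R=\alpha^{-1/2}$, and let $C$ denote absolute constants.

To bound $D$ from above, take a square array of point vortices with spacing $R$. Let ${\bf v}$ be its periodic velocity field, with ${\rm curl}\,{\bf v}=2\pi[\sum_a\delta({\bf r}-{\bf r}_a)-\alpha]$. This field is a rotated gradient of the Green function of the torus, so $|{\bf v}|\le1/\rho+C/R$, where $\rho$ is the distance to the nearest vortex. The angles $\theta_b=\int_b{\bf v}\cdot d{\bf r}$ satisfy (\ref{circ}) for almost every position of the array.

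We average the cost over this position. A fraction at most $C\alpha$ of the bonds comes within unit distance of a vortex, and each of these costs at most $2$. On the other bonds we use $c(\theta)\le\theta^2/2$ and the Cauchy--Schwarz inequality. The mean cost per bond, taken over both directions, is then at most
\begin{equation}
\label{wu}
C\alpha+\frac\alpha4\int_{{\rm cell},\ \rho\ge1}|{\bf v}|^2\,d^2r\le\frac\pi4\,\alpha\ln\frac1\alpha+C\alpha\;.
\end{equation}
On each $L\times L$ square some position does at least as well as the average. Hence (\ref{wu}) bounds $D$.

For the lower bound we combine two standard devices, the minimal variance of an integer \cite{Yama61} and a decomposition over discs \cite{Feff86}. Take a maximizing pattern on an $L\times L$ square, with angles in $[-\pi,\pi]$. We let $L\to\infty$ at fixed $\alpha$ and omit terms $o(L^2)$. Write $\theta_b=u_b+w_b$ with $u_b=2\sin(\theta_b/2)$, and set $u_b=0$ outside the square. Since $u_b^2=2c(\theta_b)$ and $|w_b|\le|\theta_b|^3/24\le c(\theta_b)$,
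\begin{equation}
\label{norms}
\sum_bu_b^2=4DL^2\;,\qquad\sum_b|w_b|\le2DL^2\;.
\end{equation}

Consider the $N$ plaquettes whose centers lie in a disc with center ${\bf x}$ and radius $r$, $1\le r\le R$, inside the square. Let $Y$ and $Z$ be the circulations of $u$ and $w$ around this set. The number $y=Y/2\pi+\alpha N$ differs from the total vorticity, an integer, by $Z/2\pi$. Consequently $y^2-y\ge-|Z|/2\pi$, that is,
\begin{equation}
\Big(\frac Y{2\pi}\Big)^2\ge\alpha N-\alpha^2N^2+(1-2\alpha N)\frac Y{2\pi}-\frac{|Z|}{2\pi}\;.
\end{equation}
We sum this over lattice translations of ${\bf x}$, which leave $N$ fixed and cancel the term linear in $Y$ up to boundary terms. We then integrate over ${\bf x}$ in one unit cell. The mean of $N$ is $\pi r^2$, we always have $N\le Cr^2$, and the boundary of the set has at most $Cr$ bonds. With (\ref{norms}) we obtain
\begin{equation}
\label{Ylow}
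\frac1{L^2}\int Y^2\,d^2x\ge4\pi^3\alpha r^2-C\alpha^2r^4-CrD\;.
\end{equation}

On the other hand, $Y({\bf x})$, extended to the whole plane, is the convolution of the lattice curl of $u$ with the indicator of the disc. The Fourier transform of the curl has squared modulus at most $\min(\kappa^2,8)\,|\hat u(\boldsymbol\kappa)|^2$. That of the indicator is $2\pi r{\cal J}_1(\kappa r)/\kappa$, and
\begin{equation}
\int_{r_0}^\infty\frac{dr}{r^3}\Big[\frac{2\pi r{\cal J}_1(\kappa r)}\kappa\Big]^2
=\frac{4\pi^2}{\kappa^2}\int_{\kappa r_0}^\infty{\cal J}_1^2(s)\frac{ds}s
\le\min\Big(\frac{2\pi^2}{\kappa^2},\frac C{r_0\kappa^3}\Big)\;.
\end{equation}
We use the first bound in the first Brillouin zone and the second in all other zones, over which $\kappa^{-3}$ is summable. Plancherel's theorem and (\ref{norms}) give
\begin{equation}
\label{Yup}
\int_{r_0}^R\frac{dr}{r^3}\,\frac1{L^2}\int Y^2\,d^2x\le\Big(8\pi^2+\frac C{r_0}\Big)D\;.
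\end{equation}
Inserting (\ref{Ylow}) we find $(8\pi^2+C/r_0)D\ge4\pi^3\alpha\ln(R/r_0)-C\alpha$. The choice $r_0=\ln(1/\alpha)$, together with (\ref{wu}), proves (\ref{r4}).

\section{Finite driving frequency}

We now compare the exact single-atom evolution operator $U(T)$ of (\ref{Hp}) with that of the target, and put
\begin{equation}
\epsilon=\|U(T)-e^{-i\eta H_\alpha T}\|\;,\qquad0\le\eta\le1\;.
\end{equation}
The error after $N$ periods is at most $N\epsilon$. The estimates below use only the bound $2J$ on the norms of $H'$ and $H_\alpha$, so they do not depend on the lattice size.

First, the limit $\eta_*$ is stable at finite frequency. Because the lattice is bipartite, only odd orders of the Dyson series connect neighboring sites. For each of the two evolution operators, the odd orders beyond the first have total norm at most $\sinh(2JT)-2JT$. This is below $1.5(JT)^3$ for $JT\le1/2$. Comparing the first orders gives $|g_b-\eta|JT/2\le\epsilon+3(JT)^3$. By (\ref{ub}), any drive on the infinite lattice with $JT\le1/2$ therefore obeys
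\begin{equation}
\eta\le\eta_*+\frac{2\epsilon}{JT}+6(JT)^2\;.
\end{equation}

Second, high accuracy is compatible with the optimal hopping. Run any of our drives forward during half of the period and backward during the other half. This leaves $\eta$ unchanged and gives $H'(T-t)=H'(t)$. The substitution $(t_1,t_2)\to(T-t_2,T-t_1)$ then shows that the time-ordered integral of $H'(t_1)H'(t_2)$ equals that of $H'(t_2)H'(t_1)$. Each is thus $(\eta H_\alpha T)^2/2$. The two evolution operators agree through second order, and their remainders give
\begin{equation}
\epsilon\le\frac83(JT)^3\;.
\end{equation}

More generally, {\it for every order $p$ there are kicked drives with $\eta$ arbitrarily close to $\eta_*$ and $\epsilon=O[(JT)^{2p+1}]$.} Higher orders require backward time steps, which lengthen the run time \cite{Frie26}. A many-stage version \cite{McLa02} of Suzuki's recursion \cite{Suzu90} makes this loss as small as desired. Let $U_1(h)$ be the evolution operator of a symmetrized kicked drive with period $h$ and efficiency $\eta_1$ close to $\eta_*$, and define
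\begin{equation}
U_{p+1}(h)=U_p(ah)^N\,U_p(-\gamma ah)\,U_p(ah)^N\;,\qquad\gamma=(2N)^{1/(2p+1)}\;,\quad a=\frac1{2N-\gamma}\;.
\end{equation}
A backward step is realized by adding $\pi(l+m)$ to the phases, which reverses the sign of $H'$. Each $U_p$ is a palindromic product of exponentials, so $U_p(-h)=U_p(h)^{-1}$ and $\ln U_p$ is odd in $h$. Suppose that $\ln U_p=-ih\eta_1H_\alpha+h^{2p+1}B_p+O(h^{2p+3})$, as holds for $p=1$. In $\ln U_{p+1}$ the linear term is the same, while $B_p$ is multiplied by $(2N-\gamma^{2p+1})a^{2p+1}=0$. The error is thus $O(h^{2p+3})$. The duration grows by the factor $(2N+\gamma)/(2N-\gamma)$, which tends to unity for large $N$. This proves the statement. The price is a larger number of kicks, which is still independent of the lattice size.

Finally, the kicks need not be instantaneous. Let the pulses occupy a fraction $\mu$ of the period. If the tunneling is frozen during the pulses, the above constructions hold with $\eta$ replaced by $(1-\mu)\eta$. For the drive (\ref{kick}) the field remains uniform even without freezing. With identical pulses of unit area, parallel bonds go through the same history up to a time shift, so $g_b$ takes only two values $g_x$ and $g_y$. Their phases can be gauged away. The flux of the averaged Hamiltonian is then exactly $\alpha$, and $|g_{x,y}|\ge\eta_*-2\mu$.

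\section{Conclusion}

We have found how much tunneling must be given up to create a uniform artificial magnetic field with a fast on-site drive. The optimal efficiency is set by the ground-state energy of the frustrated XY model, and it is reached by moving the vortices of that model across the lattice.

For $\alpha=1/2$, $1/3$ and $1/5$ the drive (\ref{kick}) is exactly optimal. It exceeds the largest hopping of the sinusoidal running-wave setup by about $22\%$, $15\%$ and $24\%$. The gain is at least $9\%$ at every flux and approaches $72\%$ in weak fields, where the loss of hopping vanishes.

We have not obtained $\eta_*$ in closed form for general $\alpha$. For $\alpha=1/4$ our drive is proved to be within $1.3\%$ of the optimum. The upper bounds concern the single-band model (\ref{H}) at high frequency. A setup that exceeds them must use another resource, such as internal states, higher bands, separate control of individual bonds, or a driving period comparable to the tunneling time.

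\end{document}
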